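# A short proof that commuting subnormal operators with a subnormal power are jointly subnormal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto, Lee and Yoon proved that a 2-variable weighted shift with subnormal components and a core of tensor form is subnormal as soon as one of its powers $(T_1^m,T_2^n)$ is subnormal. We give a proof of less than a page that uses only the spectral theorem and the Weierstrass approximation theorem. It needs no hypothesis on the core. Combined with a classical criterion of Lubin, the same argument proves the result for every commuting tuple of subnormal operators.

## 1. Introduction

All operators are bounded and act on complex Hilbert spaces. An operator is *subnormal* if it has a normal extension. A tuple is *subnormal* if it extends to a commuting tuple of normal operators. Commuting subnormal operators need not form a subnormal tuple.

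Let $\mathbb Z_+=\{0,1,2,\dots\}$, and let $(e_{i,j})$ be the standard basis of $\ell^2(\mathbb Z_+^2)$. A *2-variable weighted shift* is a pair $\mathbf T=(T_1,T_2)$ given by
$$
T_1e_{i,j}=\alpha_{i,j}\,e_{i+1,j},\qquad T_2e_{i,j}=\beta_{i,j}\,e_{i,j+1},
$$
with bounded, strictly positive weights. Its *powers* are the pairs $\mathbf T^{(m,n)}=(T_1^m,T_2^n)$ with $m,n\ge1$. Its *core* is its restriction to the closed span of $\{e_{i,j}:i,j\ge1\}$.

The class $\mathcal{TC}$ consists of the commuting 2-variable weighted shifts such that

- $T_1$ and $T_2$ are subnormal, and
- the core is of *tensor form*, that is, unitarily equivalent to $(I\otimes W_1,\,W_2\otimes I)$ for unilateral weighted shifts $W_1,W_2$.

### Previous results

Curto, Lee and Yoon [1] asked whether a commuting pair $\mathbf T$ of subnormal operators must be subnormal when $\mathbf T^{(2,1)}$ and $\mathbf T^{(1,2)}$ are. They showed that for $\mathbf T\in\mathcal{TC}$ either of these two powers suffices. In [3, Theorem 3.1] they proved that for $\mathbf T\in\mathcal{TC}$ any one power suffices. This is the theorem we reprove.

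They later obtained the same conclusion for shifts with a diagonal core [4]. The most general earlier result I know is due to Lee, Lee and Yoon [9]. It assumes that a "corner" of the shift is subnormal, and it covers both tensor and diagonal cores. I quote [9] from memory and have not seen the proofs in [4] and [9], so the comparison of proofs here is with [3].

The proof in [3] splits a power into an orthogonal sum of shifts in $\mathcal{TC}$ and computes five parameters for each summand. It then applies the main theorem of [2], which characterizes subnormality in $\mathcal{TC}$ by the positivity of two signed measures. Finally, it computes these measures for two summands and compares them with those of $\mathbf T$.

### What is new

We prove the following theorem without any of these steps, and without using any result of [1–4, 9].

**Theorem A.** *Let $\mathbf T=(T_1,T_2)$ be a commuting 2-variable weighted shift with $T_1$ and $T_2$ subnormal. The following are equivalent:*

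1. *$\mathbf T$ is subnormal;*
2. *$\mathbf T^{(m,n)}$ is subnormal for all $m,n\ge1$;*
3. *$\mathbf T^{(m,n)}$ is subnormal for some $m,n\ge1$.*

The main theorem of [3] is the special case $\mathbf T\in\mathcal{TC}$. There, (2) and (3) are phrased as "$\mathbf T^{(m,n)}$ is an orthogonal sum of subnormal pairs". This is the same condition, since an orthogonal sum is subnormal exactly when its summands are.

The argument also works beyond weighted shifts.

**Theorem B.** *Let $T_1,\dots,T_d$ be commuting subnormal operators. If $(T_1^{m_1},\dots,T_d^{m_d})$ is subnormal for some integers $m_1,\dots,m_d\ge1$, then $(T_1,\dots,T_d)$ is subnormal.*

Theorem B answers the question of [1] affirmatively. To my knowledge, the proof below, the removal of all hypotheses on the core, and Theorem B are new.

The idea is that a subnormal power provides a measure with the correct moments on the sublattice $m\mathbb Z_+\times n\mathbb Z_+$. Subnormality of $T_1$ then fills in the rows through that sublattice, and subnormality of $T_2$ fills in all the columns.

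The tools are classical. The Lemma below is a form of uniqueness in the Hausdorff moment problem. Related one-variable uses of the substitution $t\mapsto t^m$ appear in work of Curto and Park [5] and of Pietrzycki and Stochel [11]. Step 3 is the standard construction behind the theorem of Berger and Gellar–Wallen [7] and its multivariable version by Jewell and Lubin [8]. We include it to keep the proof self-contained.

## 2. Proof of Theorem A

Call $(a_k)_{k\ge0}$ a *moment sequence* if $a_k=\int f^k\,d\rho$ for some finite positive measure $\rho$ and some bounded measurable function $f\ge0$, with the convention $0^0=1$.

If $S$ is subnormal and $x$ is any vector, then $(\|S^kx\|^2)_{k\ge0}$ is a moment sequence. Indeed, if $E$ is the spectral measure of a normal extension $N$ of $S$, then
$$
\|S^kx\|^2=\|N^kx\|^2=\int_{\sigma(N)}|z|^{2k}\,d\langle E(z)x,x\rangle .
$$

**Lemma.** *Let $m\ge1$. Two moment sequences that agree on $m\mathbb Z_+$ are equal.*

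*Proof.* Write the sequences as $\int f^k\,d\rho$ and $\int g^k\,d\rho'$. By hypothesis,
$$
\int p(f^m)\,d\rho=\int p(g^m)\,d\rho'
$$
for every polynomial $p$. Fix $k$. By the Weierstrass theorem, we can let $p(u)$ tend to $u^{k/m}$ uniformly on an interval $[0,R]$ containing the ranges of $f^m$ and $g^m$. In the limit, $\int f^k\,d\rho=\int g^k\,d\rho'$. ∎

*Proof of Theorem A.* For (1)⇒(2), take powers of a commuting normal extension. The implication (2)⇒(3) is trivial. Assume (3), and put
$$
e=e_{0,0},\qquad \gamma(i,j)=\|T_1^iT_2^je\|^2\qquad(i,j\in\mathbb Z_+).
$$

**Step 1: a measure.** Apply the spectral theorem to a commuting normal extension of $(T_1^m,T_2^n)$. It gives a compactly supported probability measure $\nu$ on $\mathbb C^2$ such that
$$
\gamma(mk,nl)=\int|z_1|^{2k}|z_2|^{2l}\,d\nu\qquad(k,l\in\mathbb Z_+).
$$
Let $\mu$ be the image of $\nu$ under $(z_1,z_2)\mapsto(|z_1|^{2/m},|z_2|^{2/n})$. Its support is a compact set $K\subset[0,\infty)^2$. Put
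$$
\tilde\gamma(i,j)=\int_K s^it^j\,d\mu(s,t)\qquad(i,j\in\mathbb Z_+).
$$
Then $\gamma=\tilde\gamma$ on $m\mathbb Z_+\times n\mathbb Z_+$.

**Step 2: rows, then columns.** Both $\gamma$ and $\tilde\gamma$ are moment sequences in each variable when the other is fixed. For $\tilde\gamma$, use the measures $t^j\,d\mu$ and $s^i\,d\mu$. For $\gamma$, use the subnormality of $T_1$ and $T_2$ and the identities
$$
\gamma(i,j)=\|T_1^i(T_2^je)\|^2=\|T_2^j(T_1^ie)\|^2 .
$$

Fix $j\in n\mathbb Z_+$. The sequences $\gamma(\cdot,j)$ and $\tilde\gamma(\cdot,j)$ agree on $m\mathbb Z_+$, so they are equal by the Lemma. Thus $\gamma=\tilde\gamma$ on $\mathbb Z_+\times n\mathbb Z_+$.

Now fix any $i\in\mathbb Z_+$. The sequences $\gamma(i,\cdot)$ and $\tilde\gamma(i,\cdot)$ agree on $n\mathbb Z_+$, so they too are equal. Thus $\gamma=\tilde\gamma$ on all of $\mathbb Z_+^2$.

**Step 3: the normal extension.** Let $\lambda$ be normalized Haar measure on the torus $\mathbb T^2$. On $K\times\mathbb T^2$, with coordinates $(s,t,u,v)$, consider the bounded functions
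$$
\zeta_1=\sqrt s\,u,\qquad \zeta_2=\sqrt t\,v .
$$
The monomials $\zeta_1^i\zeta_2^j$ are pairwise orthogonal in $L^2(\mu\times\lambda)$, with squared norms $\tilde\gamma(i,j)$. The vectors $T_1^iT_2^je$ are nonzero multiples of the basis vectors $e_{i,j}$, with squared norms $\gamma(i,j)$. Since $\gamma=\tilde\gamma$, the assignment
$$
T_1^iT_2^je\longmapsto\zeta_1^i\zeta_2^j
$$
extends to an isometry $V:\ell^2(\mathbb Z_+^2)\to L^2(\mu\times\lambda)$. It satisfies $VT_1=M_{\zeta_1}V$ and $VT_2=M_{\zeta_2}V$, where $M_\zeta$ denotes multiplication by $\zeta$. These two multiplication operators are normal and commute, so $\mathbf T$ is subnormal. ∎

This completes the proof of the main theorem of [3]. The remaining sections are not needed for it.

## 3. Two remarks

**One summand suffices.** Step 1 only needs a commuting normal extension of the restriction of $\mathbf T^{(m,n)}$ to the closed span of $\{e_{mk,nl}:k,l\ge0\}$. This restriction is the first of the $mn$ summands considered in [3]. Under the hypotheses of Theorem A, its subnormality already forces that of $\mathbf T$.

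**Subnormality of the components cannot be dropped, even with a tensor core.** Let $W=\operatorname{shift}(\frac13,\frac12,1,1,\dots)$, an example from [3, §2]. For $0<a\le1$, the shift $S_a=\operatorname{shift}(a,1,1,\dots)$ is subnormal by [7], since its moments are those of $(1-a^2)\delta_0+a^2\delta_1$. Hence $W^2\cong S_{1/6}\oplus S_{1/2}$ is subnormal.

The sequence $\|W^ke_0\|^2$ is $1,\frac19,\frac1{36},\frac1{36},\dots$. It agrees with the moment sequence $1,\frac1{36},\frac1{36},\dots$ at every even index, but not at $k=1$. By the Lemma, $W$ is not subnormal. So $\mathbf T=(W\otimes I,\,I\otimes S_1)$ is not subnormal, although its core is of tensor form and $\mathbf T^{(2,1)}$ is subnormal.

## 4. Proof of Theorem B

Steps 1 and 2 did not use the fact that $\mathbf T$ is a weighted shift. For general tuples, we replace Step 3 by the following criterion, due to Embry [6] for $d=1$ and to Lubin [10, Theorem 3.2] in general. For $k\in\mathbb Z_+^d$, write $\mathbf T^k=T_1^{k_1}\cdots T_d^{k_d}$ and $t^{2k}=t_1^{2k_1}\cdots t_d^{2k_d}$.

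> **Lubin's criterion.** A commuting tuple $\mathbf T=(T_1,\dots,T_d)$ on $\mathcal H$ is subnormal if and only if there is a positive operator-valued measure $F$ on a compact box in $[0,\infty)^d$ such that
> $$(\mathbf T^k)^*\mathbf T^k=\int t^{2k}\,dF(t)\qquad\text{for all }k\in\mathbb Z_+^d .$$

*Proof of Theorem B.* Let $E$ be the joint spectral measure of a commuting normal extension of $(T_1^{m_1},\dots,T_d^{m_d})$. Put
$$
\phi(z)=(|z_1|^{1/m_1},\dots,|z_d|^{1/m_d}),\qquad F(\Delta)=P_{\mathcal H}\,E(\phi^{-1}(\Delta))\big|_{\mathcal H},
$$
where $P_{\mathcal H}$ is the orthogonal projection onto $\mathcal H$. Then $F$ is a compactly supported positive operator-valued measure on $[0,\infty)^d$. Fix $x\in\mathcal H$ and define
$$
\gamma(k)=\|\mathbf T^kx\|^2,\qquad \tilde\gamma(k)=\int t^{2k}\,d\langle F(t)x,x\rangle .
$$
As in Step 2, both functions are moment sequences in each variable when the others are fixed.

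For $0\le r\le d$, let
$$
\Lambda_r=\{k\in\mathbb Z_+^d:\ m_q\text{ divides }k_q\text{ for every }q>r\}.
$$
By the spectral theorem, $\gamma=\tilde\gamma$ on $\Lambda_0$. Suppose that $\gamma=\tilde\gamma$ on $\Lambda_{r-1}$. Take a point of $\Lambda_r$ and let its $r$-th coordinate vary. The two resulting moment sequences agree on $m_r\mathbb Z_+$, so they are equal by the Lemma. Hence $\gamma=\tilde\gamma$ on $\Lambda_r$.

By induction, $\gamma=\tilde\gamma$ on $\Lambda_d=\mathbb Z_+^d$. Since $x$ was arbitrary, $(\mathbf T^k)^*\mathbf T^k=\int t^{2k}\,dF(t)$ for all $k$. Lubin's criterion shows that $\mathbf T$ is subnormal. ∎
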